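\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ri}{\Rightarrow}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\val}[1]{\lVert #1\rVert}
\newcommand{\Lab}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof of Completeness and Contraction Bounds\\ for Standard Conditional Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main results of Olivetti, Pozzato and Schwind on SeqS, their labelled sequent calculus for the conditional logics CK, CK+ID, CK+MP and CK+MP+ID. One countermodel construction, the same for the four systems, gives completeness, admissibility of cut, elimination of contraction without MP, and the bound of one contraction per conditional on each branch with MP. It also gives decision procedures in $O(n)$ space without MP and in $O(n^2)$ space with MP.
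\end{abstract}

\section{Introduction}

Conditional logics go back to the work of Stalnaker and Lewis on counterfactuals \cite{Stalnaker,Lewis}, and they were later connected with non-monotonic reasoning \cite{KLM}. In the selection function semantics \cite{Chellas,Nute}, $A\Ri B$ says that $B$ is true throughout a set of worlds which depends on the current world and on the proposition expressed by $A$. The logic of all such models is CK.

Olivetti, Pozzato and Schwind \cite{OPS04}, continuing \cite{OS01}, study a labelled calculus SeqS for CK and its extensions by the axioms ID and MP. Their main result has three parts.
\begin{enumerate}
\item SeqS is sound and complete for each of the four logics, and cut is admissible.
\item Without MP, a valid formula can be derived without contraction. With MP, it suffices to contract conditionals on the left, each at most once on a branch.
\item The four logics are decidable, and those without MP are decidable in $O(n\log n)$ space.
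\end{enumerate}
They obtain the first part from a syntactic elimination of cut and the completeness of the Hilbert systems. The second part needs permutations of rules, a splitting property for forests of labels, a triple induction and, for MP, an induction on multisets. Later treatments \cite{PS10,PS11,AOP16} use other calculi, and rely either on syntactic cut elimination or on coalgebraic completeness theory.

One would like simply to read a countermodel off a failed proof search. The obstacle, described by Zach \cite[Section~5]{Zach}, is a circularity. The selection function takes the truth set of $A$ as its argument, and this set is not known until the selection function has been defined. In particular, two antecedents which the search kept apart may receive the same truth set.

In this work we break the circle by fixing in advance a stock of worlds which refutes every invalid inference. The labels of a sequent are added to this stock as new worlds, and the selection function recognizes an antecedent by its truth set \emph{on the stock}, which the new worlds cannot alter. It follows that every valid sequent reduces to valid sequents with less nesting of conditionals. Repeating the reduction produces a derivation whose contractions can be counted by inspection. We thus prove all three parts, for the original calculus and with smaller space bounds. We transform no derivations and assume no earlier theorem.

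The paper is organized as follows. Section 2 recalls the semantics and constructs the stock of worlds. Section 3 recalls SeqS and proves part 1. Section 4 deduces parts 2 and 3. Section 5 compares the proof with earlier ones and records the origin of its ingredients.

\section{Conditional Logics and Their Models}

Formulas are generated from propositional variables $P$ and the constant $\bot$ by the binary connectives $\to$ and $\Ri$. The other Boolean connectives are abbreviations. The \emph{size} $|A|$ counts the occurrences of variables, $\bot$ and connectives in $A$. The \emph{depth} $d(A)$ is the maximal nesting of $\Ri$ in $A$, both arguments being counted.

A \emph{model} $\M=\langle W,f,[\ ]\rangle$ consists of a non-empty set $W$, a function $f:W\times 2^W\to 2^W$ and a set $[P]\subseteq W$ for each variable. One puts
\[
[\bot]=\emptyset,\qquad [A\to B]=(W\setminus[A])\cup[B],\qquad
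[A\Ri B]=\{w\mid f(w,[A])\subseteq[B]\}.
\]
The four systems arise by imposing any subset of the following conditions, for all $w$ and $A$:
\[
\begin{array}{|c|c|c|}\hline
\text{Name}&\text{Axiom}&\text{Condition}\\ \hline
\text{ID}& A\Ri A& f(w,[A])\subseteq[A]\\ \hline
\text{MP}& (A\Ri B)\to(A\to B)& w\in[A]\text{ implies }w\in f(w,[A])\\ \hline
\end{array}
\]
We fix one system S, and call a model meeting its conditions an \emph{S-model}. For a finite set of formulas $\Theta$, we write $\Theta\models B$ if, in every S-model, $B$ holds at each world where all of $\Theta$ holds. We write $A\equiv C$ if $A\models C$ and $C\models A$.

For every pair $i=(\Theta,B)$ with $\Theta\not\models B$, choose an S-model $\langle W_i,f_i,[\ ]_i\rangle$ witnessing this, with the sets $W_i$ pairwise disjoint. Put
\[
U=\bigcup_i W_i,\qquad \val{A}=\bigcup_i\,[A]_i,\qquad
\val{\Theta}=\{w\in U\mid w\in\val{E}\text{ for all }E\in\Theta\}.
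\]
The set $U$ is our stock of worlds. By its construction,
\begin{equation}\label{stock}
\Theta\models B\ \text{ iff }\ \val{\Theta}\subseteq\val{B},
\qquad\text{and hence}\qquad
A\equiv C\ \text{ iff }\ \val{A}=\val{C}.
\end{equation}

\begin{lemma}[Adding worlds]\label{adding}
Let $\langle W,f,[\ ]\rangle$ be a model with $U\subseteq W$, with $[P]\cap U=\val{P}$ for every variable $P$, and with $f(w,X)=f_i(w,X\cap W_i)$ for all $w\in W_i$ and $X\subseteq W$. Then $[A]\cap U=\val{A}$ for every $A$, and the conditions of S hold at every world of $U$.
\end{lemma}

\begin{proof}
We show $[A]\cap W_i=[A]_i$ by induction on formulas. Only the case $A\Ri B$ needs an argument. For $w\in W_i$ the induction hypothesis gives $f(w,[A])=f_i(w,[A]_i)$, and this subset of $W_i$ is included in $[B]$ iff it is included in $[B]_i$. The same equation transfers the conditions of S from $f_i$ to $f$.
\end{proof}

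\section{The Sequent Calculus SeqS and Its Completeness}

Let $\Lab$ be a denumerable set of \emph{labels}, disjoint from $U$. An \emph{expression} is a labelled formula $x:A$ or a transition $x\tr{A}y$, where $x,y\in\Lab$. The first has size $|A|$ and depth $d(A)$; the second has size $|A|+1$ and depth $d(A)+1$. A \emph{sequent} $\Gamma\vdash\Delta$ is a pair of finite multisets of expressions. Its depth is the greatest depth of its members ($0$ if there are none). A sequent \emph{contains} another if every expression of the latter occurs in it on the same side. A sequent is \emph{simple} if it has just one label and no transitions.

\begin{definition}[Validity]
Given a model and a map $I:\Lab\to W$, the expression $x:A$ is true if $I(x)\in[A]$, and $x\tr{A}y$ is true if $I(y)\in f(I(x),[A])$. The sequent $\Gamma\vdash\Delta$ is \emph{valid} if no S-model and map make all of $\Gamma$ true and all of $\Delta$ false.
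\end{definition}

Figure \ref{rules} shows the calculus of \cite{OPS04}. When read from conclusion to premises, its logical rules consume their principal expression, so that a second use requires a contraction.

\begin{figure}[ht]
\centering\small
\fbox{$\begin{array}{rl@{\qquad}rl}
\text{(AX)}&\Gamma,F\vdash\Delta,F&
(\text{A}\bot)&\Gamma,x:\bot\vdash\Delta\\[2ex]
\text{(Weak L)}&\dfrac{\Gamma\vdash\Delta}{\Gamma,F\vdash\Delta}&
\text{(Weak R)}&\dfrac{\Gamma\vdash\Delta}{\Gamma\vdash\Delta,F}\\[3ex]
\text{(Contr L)}&\dfrac{\Gamma,F,F\vdash\Delta}{\Gamma,F\vdash\Delta}&
\text{(Contr R)}&\dfrac{\Gamma\vdash\Delta,F,F}{\Gamma\vdash\Delta,F}\\[3ex]
({\to}\text{L})&\dfrac{\Gamma\vdash\Delta,x:A\qquad\Gamma,x:B\vdash\Delta}{\Gamma,x:A\to B\vdash\Delta}&
({\to}\text{R})&\dfrac{\Gamma,x:A\vdash\Delta,x:B}{\Gamma\vdash\Delta,x:A\to B}\\[3ex]
({\Ri}\text{L})&\dfrac{\Gamma\vdash\Delta,x\tr{A}y\qquad\Gamma,y:B\vdash\Delta}{\Gamma,x:A\Ri B\vdash\Delta}&
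({\Ri}\text{R})&\dfrac{\Gamma,x\tr{A}y\vdash\Delta,y:B}{\Gamma\vdash\Delta,x:A\Ri B}\\[3ex]
\text{(EQ)}&\dfrac{u:A\vdash u:B\qquad u:B\vdash u:A}{\Gamma,x\tr{A}y\vdash\Delta,x\tr{B}y}&&\\[4ex]
\text{(ID)}&\dfrac{\Gamma,y:A\vdash\Delta}{\Gamma,x\tr{A}y\vdash\Delta}&
\text{(MP)}&\dfrac{\Gamma\vdash\Delta,x:A}{\Gamma\vdash\Delta,x\tr{A}x}
\end{array}$}
\caption{The calculus SeqS. In $({\Ri}\text{R})$ the label $y$ does not occur in the conclusion. The rules (ID) and (MP) are present only when S has the condition of the same name.}\label{rules}
\end{figure}

\begin{theorem}[Soundness]\label{sound}
The axioms are valid and the rules preserve validity. Hence every derivable sequent is valid.
\end{theorem}

\begin{proof}
If the premises of (EQ) are valid, then $[A]=[B]$ in every S-model, so the two transitions have the same truth value. If $I$ refutes the conclusion of $({\Ri}\text{R})$, redefining $I(y)$ as a world in $f(I(x),[A])\setminus[B]$ refutes the premise. If $I$ refutes the conclusion of $({\Ri}\text{L})$, then $x\tr{A}y$ is false or $y:B$ is true, so $I$ refutes a premise. Under ID, $x\tr{A}y$ implies $y:A$; under MP, $x:A$ implies $x\tr{A}x$. The remaining cases are classical.
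\end{proof}

For completeness we need two notions. A closed sequent is one which is an axiom or is ready to be reduced to smaller depth. A saturated sequent is one which has been fully decomposed at its existing labels. Given $\Gamma$, put
\begin{align*}
\Theta_\Gamma(x,A)&=\{E\mid x:C\Ri E\in\Gamma\text{ for some }C\equiv A\},&&\text{with $A$ added if S has ID;}\\
N_\Gamma(x)&=\{y\mid x\tr{C}y\in\Gamma\text{ for some }C\},&&\text{with $x$ added if S has MP.}
\end{align*}

\begin{definition}[Closed sequent]
$\Gamma\vdash\Delta$ is \emph{closed} if at least one of the following holds:
\begin{enumerate}
\item[(C1)] some $x:\bot$ is in $\Gamma$, or some $x:P$ is in both $\Gamma$ and $\Delta$;
\item[(C2)] there are $x\tr{C}y\in\Gamma$ and $x\tr{A}y\in\Delta$ with $C\equiv A$;
\item[(C3)] there is $x:A\Ri B\in\Delta$ with $\Theta_\Gamma(x,A)\models B$.
\end{enumerate}
\end{definition}

\begin{definition}[Saturated sequent]
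$\Gamma\vdash\Delta$ is \emph{saturated} if all of the following hold:
\begin{enumerate}
\item[(S1)] if $x:A\to B\in\Gamma$, then $x:A\in\Delta$ or $x:B\in\Gamma$;
\item[(S2)] if $x:A\to B\in\Delta$, then $x:A\in\Gamma$ and $x:B\in\Delta$;
\item[(S3)] if $x:A\Ri B\in\Gamma$, then for each $y\in N_\Gamma(x)$, $x\tr{A}y\in\Delta$ or $y:B\in\Gamma$;
\item[(S4)] (ID only) if $x\tr{A}y\in\Gamma$, then $y:A\in\Gamma$;
\item[(S5)] (MP only) if $x\tr{A}x\in\Delta$, then $x:A\in\Delta$.
\end{enumerate}
\end{definition}

The next lemma is the heart of the proof.

\begin{lemma}[Countermodel]\label{model}
Every valid saturated sequent is closed.
\end{lemma}

\begin{proof}
Let $\Gamma\vdash\Delta$ be saturated and not closed. We refute it in a model with worlds $W=U\cup\Lab$. Put $[P]=\val{P}\cup\{x\mid x:P\in\Gamma\}$, and define $f$ at the worlds of $U$ as in Lemma \ref{adding}. For a label $x$ put
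\[
g(x,\val{A})=\val{\Theta_\Gamma(x,A)}\ \cup\ \{y\mid x\tr{C}y\in\Gamma\text{ for some }C\equiv A\},
\]
and put $g(x,Y)=\emptyset$ if $Y\subseteq U$ is not of the form $\val{A}$. This is well defined by \eqref{stock}, since the right-hand side does not change when $A$ is replaced by an equivalent formula. To obtain $f(x,X)$:
\begin{quote}
take $g(x,X\cap U)$; if S has ID, intersect it with $X$;\\
then, if S has MP and $x\in X$, add $x$.
\end{quote}
The conditions of S hold at the labels by this definition, and on $U$ by Lemma \ref{adding}. So we have an S-model. The same lemma gives $[A]\cap U=\val{A}$. Hence $f(x,[A])$ is obtained from $g(x,\val{A})$, whatever the truth value of $A$ at the labels may be.

Interpret each label as itself. We show by induction on size that the members of $\Gamma$ are true and those of $\Delta$ are false. For atoms this follows from the definition of $[P]$ and the failure of (C1). For implications it follows from (S1) and (S2). Four cases remain.
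\begin{itemize}
\item[-] $x\tr{A}y\in\Gamma$. Then $y\in g(x,\val{A})$. If S has ID, then $y\in[A]$ by (S4) and the induction hypothesis. So $y\in f(x,[A])$.

\item[-] $x\tr{A}y\in\Delta$. Since (C2) fails, $y\notin g(x,\val{A})$. If S has MP and $y=x$, then $x\notin[A]$ by (S5) and the induction hypothesis. So $y\notin f(x,[A])$.

\item[-] $x:A\Ri B\in\Gamma$. A world of $f(x,[A])\cap U$ lies in $\val{\Theta_\Gamma(x,A)}$, hence in $[B]$, because $B\in\Theta_\Gamma(x,A)$. A label $y\in f(x,[A])$ belongs to $N_\Gamma(x)$. The transition $x\tr{A}y$ is then true and is smaller than $x:A\Ri B$, so it is not in $\Delta$. By (S3) we have $y:B\in\Gamma$, and so $y\in[B]$. Thus $f(x,[A])\subseteq[B]$.

\item[-] $x:A\Ri B\in\Delta$. Since (C3) fails, \eqref{stock} gives a world $w\in\val{\Theta_\Gamma(x,A)}\setminus\val{B}$. If S has ID, then $A\in\Theta_\Gamma(x,A)$, so $w\in[A]$. Thus $w\in f(x,[A])\setminus[B]$.\qedhere
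\end{itemize}
\end{proof}

It remains to connect the two notions with the rules, which from now on we apply backward. The \emph{union} of a branch is the sequent which has, on each side, all expressions occurring on that side somewhere on the branch.

\begin{lemma}[Expansion]\label{expansion}
Every sequent $\sigma$ is the root of a finite tree of rule applications, with no sequent deeper than $\sigma$, such that for each branch:
\begin{enumerate}
\item[(a)] the union of the branch is saturated;
\item[(b)] if the union is closed, so is some sequent on the branch.
\end{enumerate}
\end{lemma}

\begin{proof}
At a leaf $\Gamma\vdash\Delta$, pick an expression which matches the hypothesis of one of (S1)--(S5) and has not yet been treated on that side on the branch. Treat it as follows, and repeat as long as possible.
\begin{center}
\begin{tabular}{|l|l|}\hline
(S1), (S2)& apply $({\to}\text{L})$, respectively $({\to}\text{R})$\\ \hline
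(S3)& for each $y\in N_\Gamma(x)$ in turn, on all resulting branches,\\
& apply (Contr L) and then $({\Ri}\text{L})$ with $y$\\ \hline
(S4)& apply (Contr L) and then (ID)\\ \hline
(S5)& apply (MP)\\ \hline
\end{tabular}
\end{center}
These steps do not increase depth, and they use only the labels and subformulas of $\sigma$. There are finitely many expressions over these, each treated at most once on each side of a branch, so the tree is finite. The set of transitions on the left never changes, and therefore neither does $N_\Gamma(x)$.

An expression can disappear from a branch only by being treated. Hence each expression of the union which calls for treatment has received it, and this gives (a).

For (b), observe that no step removes the last copy of a labelled atom or conditional. So if the union satisfies (C1) or (C3), the leaf does too. If the union satisfies (C2), so does any sequent of the branch having the transition $x\tr{A}y$ in question on its right.
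\end{proof}

\begin{lemma}[Reduction]\label{reduction}
A closed sequent is derivable, without contraction, from finitely many (possibly no) valid simple sequents of smaller depth. Their labels can be chosen outside any given finite set.
\end{lemma}

\begin{proof}
In case (C1) the sequent is an axiom. In case (C2) apply (EQ) with a fresh label $u$. The premises $u:C\vdash u:A$ and $u:A\vdash u:C$ are as required.

In case (C3) apply $({\Ri}\text{R})$ to $x:A\Ri B$ with a fresh label $y$. This puts $x\tr{A}y$ on the left and $y:B$ on the right. Next apply $({\Ri}\text{L})$ with $y$ once to each $x:C\Ri E\in\Gamma$ with $C\equiv A$, always continuing with the second premise. Each first premise satisfies (C2) and is handled as above. Finally apply (ID) to $x\tr{A}y$ if S has ID, and weaken to
\[
\{y:E\mid E\in\Theta_\Gamma(x,A)\}\vdash y:B.
\]
This simple sequent is valid by (C3). It has smaller depth, since all its formulas are arguments of conditionals in the given sequent.
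\end{proof}

\begin{theorem}[Completeness]\label{complete}
Every valid sequent is derivable in SeqS. In particular, $\vdash x:D$ is derivable whenever the formula $D$ is valid in S.
\end{theorem}

\begin{proof}
Expand the valid sequent $\sigma$ by Lemma \ref{expansion}. The union of each branch contains $\sigma$, so it is valid. It is also saturated, so it is closed by Lemma \ref{model}. Hence every branch has a closed sequent. Prune each branch at its first closed sequent and apply Lemma \ref{reduction} there, with labels not used before.

Call this construction a \emph{round}. It derives $\sigma$ from finitely many valid simple sequents of smaller depth. Perform a round on each of these, and so on. Since the depth decreases, the process ends with a derivation.
\end{proof}

\begin{corollary}[Admissibility of cut]
For every expression $F$, if $\Gamma\vdash\Delta,F$ and $F,\Gamma\vdash\Delta$ are derivable, then so is $\Gamma\vdash\Delta$.
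\end{corollary}

\begin{proof}
The two sequents are valid by Theorem \ref{sound}. Hence $\Gamma\vdash\Delta$ is valid, and Theorem \ref{complete} applies.
\end{proof}

\section{Analysis of the Derivations}

In this section we read the bounds on contraction and on space off the construction just given.

\subsection{Elimination and Bounding of Contractions}

\begin{theorem}[Contractions in SeqS]\label{contraction}
Let $\sigma$ be a derivable simple sequent, for instance $\vdash x:D$.
\begin{enumerate}
\item For CK and CK+ID, $\sigma$ has a derivation without (Contr L) and (Contr R).
\item For CK+MP and CK+MP+ID, $\sigma$ has a derivation without (Contr R) in which (Contr L) is applied only to conditionals $z:A\Ri B$, and to each of them at most once on each branch.
\end{enumerate}
\end{theorem}

\begin{proof}
By soundness $\sigma$ is valid. Take the derivation built in Theorem \ref{complete}. Every round starts from a simple sequent, say with label $z$, and contracts only during its expansion. That expansion has no transitions on the left. So step (S4) never occurs, and $N_\Gamma(z)$ is $\emptyset$ without MP and $\{z\}$ with MP. Step (S3) therefore makes no contraction without MP. With MP it contracts each $z:A\Ri B$ at most once on each branch of the round. Successive rounds on a branch have different labels, so no labelled conditional is contracted in two of them.
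\end{proof}

The weakenings can be omitted as well, without new contractions. Since all labels were chosen fresh, the unwanted expressions can be carried upward to the next axiom or application of (EQ).

\begin{example}
The sequent $x:D\vdash$ with $D=\top\Ri(P\land\neg(\top\Ri P))$ is used in \cite{OPS04} to show that MP requires a contraction. Its expansion begins by contracting $x:D$ and applying $({\Ri}\text{L})$ with $x$. The first premise leads by (MP) to $x:\top$ on the right. The second leads, by Boolean steps, to a sequent with $x:D$ on the left and $x:\top\Ri P$ on the right. This is closed by (C3), since $P\land\neg(\top\Ri P)\models P$.
\end{example}

A disjunction property is the main tool for removing contractions in \cite{OPS04}. Here its version for formulas is a by-product.

\begin{corollary}[Disjunction property]
If $(A_1\Ri B_1)\lor(A_2\Ri B_2)$ is valid in S, then so is one of the disjuncts.
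\end{corollary}

\begin{proof}
The sequent $\vdash x:A_1\Ri B_1,\ x:A_2\Ri B_2$ is valid and saturated, hence closed, necessarily by (C3). Then one of the sequents $\vdash x:A_j\Ri B_j$ is closed. It is valid by Lemma \ref{reduction} and Theorem \ref{sound}.
\end{proof}

\subsection{Decidability and Complexity}

Fix a formula $D$ of size $n$ and depth $d$, and a label $x$. The \emph{level} of an occurrence of a subformula in $D$ is the number of conditionals which properly contain it. For $0\le k\le d$, let $V_k$ be the set of occurrences of level exactly $k$ if S lacks MP, and of level at least $k$ if S has MP. The arguments of an implication in $V_k$ are in $V_k$, and those of a conditional in $V_k$ are in $V_{k+1}$. There are no conditionals in $V_d$.

A \emph{$k$-sequent} consists of expressions $x:A$ on either side and, if S has MP, of transitions $x\tr{A}x$ on the right, where $A$ has an occurrence in $V_k$. Multiplicities play no role here, so a $k$-sequent can be stored in $3|V_k|$ bits.

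\begin{lemma}[Validity test]\label{test}
A simple $k$-sequent $\sigma$ is valid iff every saturated $k$-sequent containing $\sigma$ is closed.
\end{lemma}

\begin{proof}
``Only if'' follows from Lemma \ref{model}. For the converse, note that the expansion of $\sigma$ decomposes conditionals only if S has MP, in which case $V_{k+1}\subseteq V_k$. So the unions of its branches are saturated $k$-sequents containing $\sigma$. If they are all closed, Lemmas \ref{expansion} and \ref{reduction} derive $\sigma$ from valid sequents, and $\sigma$ is valid by Theorem \ref{sound}.
\end{proof}

\begin{theorem}[Space complexity]
Provability is decidable in deterministic space $O(n)$ for CK and CK+ID, and $O(n^2)$ for CK+MP and CK+MP+ID.
\end{theorem}

\begin{proof}
We describe a procedure $T(k,\sigma)$ which decides the validity of a simple $k$-sequent $\sigma$. The initial call has $k=0$ and the sequent $\vdash x:D$.

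Using a counter of $3|V_k|$ bits, the procedure runs through all $k$-sequents $\Gamma\vdash\Delta$. It accepts iff those which are saturated and contain $\sigma$ are all closed. Containment, saturation and (C1) are checked directly, and (C2) never holds. To check (C3) for $x:A\Ri B\in\Delta$, it first computes $\Theta_\Gamma(x,A)$ as a subset of $V_{k+1}$, deciding $C\equiv A$ for each $x:C\Ri E\in\Gamma$ by two calls $T(k+1,\cdot)$. One more such call decides $\Theta_\Gamma(x,A)\models B$. The recursion stops at $k=d$, and it is correct by Lemma \ref{test}.

A suspended call keeps $\sigma$, the counter, marks on the two conditionals under examination, the subset of $V_{k+1}$ and a return state. This takes $O(|V_k|+|V_{k+1}|)$ bits. The direct checks, which include locating and comparing subformulas in the read-only input, use a fixed number of pointers and counters of $O(\log n)$ bits, and these are not kept across calls. At most one call is pending for each $k$, so the total space is $O(\sum_k|V_k|)$. Without MP the sets $V_k$ partition the $n$ occurrences, and the sum is $n$. With MP the sum is at most $n(d+1)\le n^2$.
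\end{proof}

\section{Conclusions, Comparison with Earlier Proofs and Further Work}

We have obtained completeness, cut admissibility, the contraction bounds and the space bounds for SeqS from one construction. Apart from soundness, it uses two inductions on the size of formulas (Lemmas \ref{adding} and \ref{model}) and a descent on depth. The saving comes from defining closed sequents by semantic consequence. Equivalence of antecedents is then transitive for free, whereas transitivity of derivable equivalence is an instance of cut. Moreover, the expansion never creates a label, so no tree of labels has to be analysed.

We now compare the proof with the closest earlier work.

Olivetti, Pozzato and Schwind \cite{OS01,OPS04} are the source of the calculus and of the statements reproved here. Our proof dispenses with their case analysis for cut, the Hilbert systems, permutations of rules, regular and $x$-branching sequents, and the separate inductions for the systems with and without MP. For the systems with MP, \cite{OPS04} gives exponential space and conjectures $O(n^2\log n)$. Polynomial space bounds were later established in the journal version \cite{OPS07} and in \cite{SP08,PS11}.

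Pattinson and Schr\"oder \cite{PS11} give the leanest earlier proof-theoretic treatment of all four logics known to us. They introduce unlabelled calculi, prove a general cut elimination theorem by Gentzen's double induction, and verify that the rules absorb weakening, contraction, inversion and cut. Completeness is obtained through the Hilbert systems, whose semantic completeness is a further input. To reach the statements about SeqS one would also need a translation which counts contractions, and a separate treatment of cuts between sequents with transitions. None of these steps occurs here. The nested calculi of Alenda, Olivetti and Pozzato \cite{AOP16} are likewise justified by syntactic cut elimination.

Two coalgebraic papers are closer in method. Pattinson and Schr\"oder \cite{PS10} prove cut-free completeness semantically, one layer of modalities at a time, for unlabelled calculi of rank-1 logics. These include CK and CK+ID, but not the systems with MP. Schr\"oder and Pattinson \cite{SP08} cover MP by amalgamating one-step models for copointed functors, and obtain polynomial space without any calculus. Our descent on depth, and the addition of new worlds to a disjoint union of countermodels, are elementary forms of these ideas. The use of auxiliary models to separate inequivalent arguments of a modality is already found in Vardi \cite{Vardi}. Our contribution is to combine them with saturation at a fixed set of labels, so that arbitrary labelled sequents and the contraction bounds are handled at once.

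The other ingredients are standard. Saturated branches are the usual tool of tableau completeness proofs, used by Priest \cite{Priest} for conditional logic with relations indexed by formulas. The term $\val{\Theta_\Gamma(x,A)}$ imitates the canonical selection function \cite{Chellas}. The decision procedure follows the pattern of Ladner \cite{Ladner}, and the idea of reaching linear space by storing a few bits for each occurrence of a given level comes from Hemaspaandra's work on K \cite{Hemaspaandra}.

Our treatment of ID and MP relies on the fact that each constrains the selection function at one proposition at a time. Conditions relating different propositions, such as those for Lewis's VC discussed by Zach \cite{Zach}, are not covered. It remains to be seen whether the construction can be adapted to them.

\end{document}
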